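\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eks}[thm]{Example}
\newtheorem{as}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\oh}{\overline{h}}
\newcommand{\om}{\overline{m}}

\title{Stability and Renewal for Hawkes Networks\\ at Arbitrary Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

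\begin{document}
\maketitle

\begin{abstract}
We determine the rate functions $\psi$ for which excitatory Hawkes networks are stable regardless of their graph and the size of their weights. Every finite or infinite network has at most one stationary version if and only if $\psi(x)/x$ is strictly decreasing. In that case we give a necessary and sufficient condition for existence, and show that the stationary version is attractive. For bounded $\psi$, a slightly stronger condition gives coupling times whose moments do not depend on the network, and renewal times of order $\log N$ for $N$ neurons with bounded memory. If instead $\psi$ is bounded and $\psi(x)/x$ increases somewhere, there is a phase transition on $\Z^2$, and renewal can take a time exponential in $N$. As applications we obtain a functional CLT in infinite networks and stability of age dependent networks with a short refractory period.
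\end{abstract}

\section{Introduction}
\subsection{Hawkes Networks}
A Hawkes network models the spike trains of a family of interacting neurons. Neuron $i$ is represented by a counting measure $Z^i$ with intensity
\[
\lambda^i_t=\psi\Big(\sum_j\int_{-\infty}^{t-}h_{ij}(t-s)\,dZ^j_s\Big),
\]
where $\psi$ is the rate function and $h_{ij}$ is the weight function of the synapse from $j$ to $i$. The first question about such a model is whether it forgets its past. Two mechanisms are known to make it do so.

The first is contraction. Br\'emaud and Massouli\'e \cite{BM} proved stability when $\psi$ is $L$-Lipschitz and the matrix $(L\lVert h_{ij}\rVert_1)$ has spectral radius below one. The second is renewal. Renewal times were constructed for bounded memory in \cite{CGMT}, and for the linear process with unbounded memory in \cite{Graham}. Raad \cite{Raad} constructed them for nonlinear processes with unbounded memory, including the age dependent processes of \cite{RDL}. When $\psi$ is bounded, his construction does not require the weights to be small. Other results for one neuron beyond the contraction regime are in \cite{Karabash,RV}.

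Renewal explains little about large networks. The scheme of \cite{Raad} extends to $N$ neurons, as indicated there, but all neurons have to renew together. The number of attempts therefore grows exponentially in $N$, and for an infinite network the scheme never succeeds. The uniqueness theorems for infinite nonlinear networks that we know of, such as \cite{Mas,HL,ORB}, are all of contraction type and require weak interactions. Some restriction is unavoidable, because a strongly coupled population with a steep sigmoid rate function is bistable in the mean-field limit. This leaves the question of when a strongly coupled network forgets its past at a speed that does not deteriorate with its size.

\subsection{Purpose and Results}
We answer this question for excitatory networks, in terms of the rate function alone. The results are as follows.
\begin{itemize}
\item All networks with rate function $\psi$ have at most one stationary version if and only if $\psi(x)/x$ is strictly decreasing (Theorem \ref{thm:iff}). Under this condition, the Lipschitz constant in the criterion of \cite{BM} may be replaced by the slope of $\psi$ at infinity, and the criterion becomes necessary and sufficient (Theorem \ref{thm:stab}). For bounded or sublinear $\psi$ it always holds. No moments of the weight functions are needed.
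\item If $\psi$ is bounded and $\psi(x)/x$ increases somewhere, uniqueness fails already for a translation invariant nearest neighbor network on $\Z^2$ (Theorem \ref{thm:lattice}). For the logistic rate function, all networks are stable exactly when the spontaneous rate is at least $1/(1+e^2)$ times the maximal rate.
\item Under a quantitative version of the condition, every neuron has a coupling time with $p$'th moment if the weight functions have $(p+1)$'th moment, uniformly over the network (Theorem \ref{thm:coupling}). With bounded memory, a network of $N$ neurons renews in time $O(\log N)$, with a constant that depends only on $\psi$. In the bistable case renewal can take time $e^{cN}$ (Theorem \ref{thm:renewal}).
\item We deduce a functional CLT for each neuron of an infinite network, and stability of age dependent lattice networks with a short refractory period. Neither result restricts the size of the weights.
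\end{itemize}

The method is to condition on an entire solution and trace its spikes backwards. This gives a bound $d$ on the conditional probability that a spike would be absent without the distant past. We show that a high power of $d$ satisfies the linear inequality of \cite{BM} with a much smaller constant (Proposition \ref{prop:key}).

Several ingredients have precedents. In deterministic fixed point theory, our condition is the one behind Krasnosel'skii's uniqueness theorem for concave operators \cite{Kras}. Assigning a parent to a spike in proportion to its contribution is the stochastic declustering of \cite{ZOV}, which inverts the cluster representation \cite{HO} of the linear process. A different branching construction for nonlinear processes is given in \cite{CL}. Mossel and Roch \cite{MR} showed that submodularity of local rules passes to a whole network, which is similar in spirit to our result for concave $\psi$. We also use monotone coupling \cite{PW} and its link with renewal \cite{FT}, a finite size argument of the kind introduced by Holley \cite{Holley}, and Toom's theorem \cite{Toom}.

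\section{Notation, Definitions and Core Assumptions}
The following objects are used throughout.
\begin{itemize}
\item[$I$] The set of neurons $I$ is finite or countable.
\item[$h$] The weight functions $h_{ij}:(0,\infty)\to\R_+$ are measurable. The matrix $H=(\int h_{ij})_{i,j\in I}$ satisfies $\lVert H\rVert:=\sup_i\sum_jH_{ij}<\infty$. Its spectral radius is $\varrho(H)=\lim_n\lVert H^n\rVert^{1/n}$. We call $(I,h)$ a \emph{network}.
\item[$\psi$] The rate function $\psi:\R_+\to(0,\infty)$ is continuous and nondecreasing, and grows at most linearly. We put $M=\sup\psi\le\infty$.
\item[$\T$] The time set $\T$ is $\R$ or $(0,\infty)$.
\item[$R$] If $\T=(0,\infty)$, the initial signals $R^i_t\ge0$ are $\F_0\otimes\mathcal B$-measurable with $\sup_{i,t}\E R^i_t<\infty$. If $\T=\R$, then $R=0$.
\item[$\pi$] An $\F_t$-PRM is a family $\pi=(\pi^i)_{i\in I}$ of independent unit rate Poisson random measures on $\R\times\R_+$ which is adapted to $(\F_t)$, and whose points after time $t$ are independent of $\F_t$. The second coordinate of a point is its \emph{height}.
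\end{itemize}
For a family $Z$ of counting measures and a function $f$ on $I\times\T$ we write
\[
(h*fZ)^i_t=\sum_j\int_{s<t}h_{ij}(t-s)f^j_s\,dZ^j_s,\qquad (h*f)^i_t=\sum_j\int_{s<t}h_{ij}(t-s)f^j_s\,ds,
\]
where $s$ ranges over $\T$. The increments of $Z$ after time $t$, shifted back to the origin, are denoted $Z_{t+}$.

\begin{defi}
A \emph{solution} on $\T$ is an adapted family $Z=(Z^i)_{i\in I}$ of simple point processes without common jumps, such that $Z^i$ has $\F_t$-intensity
\[
\lambda^i_t=\psi(X^i_t),\qquad X=h*Z+R,
\]
and $\om:=\sup_{i,t}\E\lambda^i_t<\infty$. It is \emph{driven by} the $\F_t$-PRM $\pi$ if $Z^i(dt)=\pi^i(dt\times[0,\lambda^i_t))$ for all $i$. A \emph{stationary version} is a solution on $\R$ whose law is invariant under time shifts.
\end{defi}

Every solution is driven by a PRM on an extension of the probability space (Lemma \ref{lem:embed}). The variable $X^i_t$ is a.s.\ finite for fixed $(i,t)$. Being predictable, $X$ is then a.s.\ finite at all spikes as well.

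We shall compare solutions with two extremal ones. Given $\pi$, put $\lambda^{(0)}=0$, let $Z^{(n)}$ consist of the points of $\pi$ with time in $\T$ and height below $\lambda^{(n)}$, and put
\begin{equation}\label{eq:picard}
\lambda^{(n+1)}=\psi(h*Z^{(n)}).
\end{equation}
These iterates increase to limits $\ul,\uZ$. By induction, every solution driven by $\pi$ dominates $\uZ$. If $\ul$ has bounded means, then $\uZ$ is a solution with zero signal, the \emph{minimal solution}. For $\T=\R$ the construction commutes with time shifts of $\pi$, so $\uZ$ is stationary and ergodic.

If $M<\infty$, we call the points of $\pi$ with height below $M$ \emph{candidates}. Let $\oZ$ consist of all candidates on $(-\infty,0]$, and let $\overline R$ be the signal that they generate. On $(0,\infty)$, let $\oZ$ be the decreasing limit of the iteration $\lambda\mapsto\psi(h*Z+\overline R)$, started from all candidates. Since $\pi$ a.s.\ has no point on the graph of a predictable process, this is a solution with signal $\overline R$, the \emph{maximal solution}. Every solution on $(0,\infty)$ driven by $\pi$ with $R\le\overline R$ satisfies $\uZ\le Z\le\oZ$.

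The central condition is the following.

\begin{as}\label{as:1}
The map $x\mapsto\psi(x)/x$ is strictly decreasing on $(0,\infty)$. Its limit at infinity is denoted $L_\infty$.
\end{as}

The quantitative results use a stronger condition, and in some cases a bound on the tails of $h$.

\begin{as}\label{as:2}
The function $\psi$ is bounded and $L$-Lipschitz, and $\psi(x)/x^\gamma$ is nonincreasing for some $\gamma\in(0,1)$.
\end{as}

\begin{as}\label{as:3}
We have $h_{ij}\le w_{ij}\oh$, where $\sup_i\sum_jw_{ij}\le1$ and $\oh$ is nonincreasing and integrable. Moreover, either
\begin{itemize}
\item[(A)] $\int_0^\infty t^{p+1}\oh(t)\,dt<\infty$ for some $p\ge0$, or
\item[(B)] $\int_0^\infty e^{ct}\oh(t)\,dt<\infty$ for some $c>0$.
\end{itemize}
\end{as}

Note that $\oh$ may be arbitrarily large. The relative loss of intensity when a fraction $u\in[0,1]$ of the input $x>0$ is removed is
\[
g_x(u)=1-\frac{\psi((1-u)x)}{\psi(x)}.
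\]
Assumption \ref{as:1} gives $g_x(u)<u$ for $0<u\le1$. Assumption \ref{as:2} gives $g_x(u)\le\min\{1-(1-u)^\gamma,\,1-\psi(0)/M\}$. This bound divided by $u$ is continuous and less than $1$ on $(0,1]$, and its limit at $0$ is at most $\gamma$. Under Assumption \ref{as:2} we may therefore fix $\kappa\in(0,1)$, depending only on $\psi$, such that
\begin{equation}\label{eq:kappa}
g_x(u)\le\kappa u\qquad\text{for all }x>0,\ u\in[0,1].
\end{equation}

\begin{eks}
Every concave $\psi$ satisfies Assumption \ref{as:1}. This includes the linear rate function and $\psi(x)=\mu+\sqrt x$, which is not Lipschitz. If a nonconstant concave $\psi$ is bounded and Lipschitz, it satisfies Assumption \ref{as:2}, and one may take $\gamma=\kappa=1-\psi(0)/M$.

Concavity is not needed. For the logistic function $\psi(x)=M/(1+e^{b-x})$, the derivative of $\psi(x)/x$ has the sign of $x-1-e^{x-b}$, whose maximum over $\R$ is $b-2$. Hence Assumption \ref{as:1} holds if and only if $b\le2$, and Assumption \ref{as:2} holds for $b<2$. For $b>2$ the ratio is strictly increasing near $x=b$.
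\end{eks}

\section{Stability and Renewal for Hawkes Networks}
Section \ref{sec:stab} characterizes the rate functions that make all networks stable. Section \ref{sec:renewal} describes how fast the past is forgotten. The proofs are collected in Section \ref{sec:proofs}.

\subsection{A Characterization of Stable Rate Functions}\label{sec:stab}
Our main result is the following.

\begin{thm}\label{thm:iff}
The following statements about $\psi$ are equivalent.
\begin{enumerate}
\item The map $x\mapsto\psi(x)/x$ is strictly decreasing.
\item Every network with rate function $\psi$ has at most one stationary version in law.
\end{enumerate}
\end{thm}

When these statements hold, existence and attraction can be settled as well.

\begin{thm}\label{thm:stab}
Grant Assumption \ref{as:1}. A network has a solution on $\R$ if and only if
\begin{equation}\label{eq:spectral}
L_\infty\,\varrho(H)<1.
\end{equation}
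In that case the following holds.
\begin{enumerate}
\item Every solution on $\R$ driven by $\pi$ equals the minimal solution on $\R$, which we denote $Z^*$. In particular $Z^*$ is the unique stationary version, and it is ergodic.
\item Let $Z$ be a solution on $(0,\infty)$ driven by $\pi$, and assume that $\E R^i_t\to0$ as $t\to\infty$ for every $i$. Then $\E|\lambda^i_t-\lambda^{*i}_t|\to0$ for every $i$. Consequently $P(Z^i\ne Z^{*i}\text{ on }(t,t+D])\to0$ for every $D>0$.
\end{enumerate}
\end{thm}

The counterexample in Theorem \ref{thm:iff} has unbounded degrees. Apart from a borderline case, the condition is needed on the lattice too.

\begin{thm}\label{thm:lattice}
Assume that $\psi$ is bounded and that $\psi(a)/a<\psi(b)/b$ for some $0<a<b$. Then there is a network on $\Z^2\times F$, with $F$ finite, which has two distinct translation invariant stationary versions. Its weight functions are bounded, supported in $(0,2]$ and translation invariant, and they connect only equal or adjacent sites of $\Z^2$.
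\end{thm}

\begin{rem}\label{rem:signed}
Nothing similar holds for weights of both signs. Let $\psi:\R\to(0,\infty)$ be continuous, nondecreasing, of at most linear growth and \emph{not constant}. The proof of Theorem \ref{thm:iff} produces a network with signed weights which has two stationary versions. Existence is also delicate for signed weights, see \cite{BK}.
\end{rem}

We explain the idea before stating the estimate behind these results. Suppose that a whole solution $Z$ has been revealed, but not the heights of its spikes. We ask which spikes also belong to $\uZ$. If a fraction $u$ of the input to a spike is missing from $\uZ$, then the spike itself is missing with probability $g_X(u)<u$. So the probability of being missing is less than a weighted average of the same probability over the possible parents. The weights of this average sum to one, however strong the synapses are.

\begin{prop}\label{prop:key}
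Let $Z$ be a solution on $\T$. Let $\eps\ge0$, and let $k:(0,\infty)\to\R_+$ be measurable with
\begin{equation}\label{eq:minor}
g_x(u)\le\eps+k(x)(u-\eps)\qquad\text{for all }x>0,\ u\in[0,1].
\end{equation}
Define predictable processes by $d_0=1$ and
\begin{equation}\label{eq:d}
d_{n+1}=\frac{k(X)}{X}\,\big(h*d_nZ+R\big),
\end{equation}
with $d_{n+1}=0$ where $X=0$.
\begin{enumerate}
\item Let $\pi$ be the PRM constructed from $Z$ in Lemma \ref{lem:embed}. Then the iterates \eqref{eq:picard} satisfy, at every $(i,t)$,
\[
\E[\lambda-\lambda^{(n)}\mid\F_\infty]\le\lambda\,(\eps+d_n)\quad\text{a.s.}
\]
\item If $r\ge1$ and $k(x)^r\psi(x)\le\Lambda x$ for all $x>0$, then $u_n=\E[\lambda\,d_n^{\,r}]$ satisfies
\begin{equation}\label{eq:linear}
u_{n+1}\le\Lambda\,(h*u_n+\E R).
\end{equation}
\end{enumerate}
\end{prop}

For an $L$-Lipschitz $\psi$, the choice $\eps=0$, $r=1$, $k(x)=Lx/\psi(x)$ gives $\Lambda=L$, which is the inequality of \cite{BM}. Under Assumption \ref{as:1}, a large $r$ brings $\Lambda$ arbitrarily close to $L_\infty$.

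\subsection{Coupling and Renewal Times}\label{sec:renewal}
Let $\psi$ be bounded, and let $\uZ,\oZ$ be the extremal solutions on $(0,\infty)$. The \emph{coupling time} of neuron $i$ is
\[
\tau_i=\sup\{t>0:\oZ^i\{t\}\ne\uZ^i\{t\}\},\qquad\sup\emptyset=0.
\]
After $\tau_i$, neuron $i$ emits the same spikes in all solutions driven by $\pi$ with $R\le\overline R$. These include the stationary version.

\begin{thm}\label{thm:coupling}
Grant Assumption \ref{as:2}.
\begin{enumerate}
\item If all $h_{ij}$ are supported in $(0,1]$, then for all $i\in I$ and $t>0$
\[
\E(\ol^i_t-\ul^i_t)\le M\kappa^t,\qquad P(\tau_i>t)\le\frac{M\kappa^t}{\ln(1/\kappa)}.
\]
\item Under Assumption \ref{as:3}(A), $\tau_i$ is a.s.\ finite and $\E\tau_i^p\le C$. Under Assumption \ref{as:3}(B), $\E e^{\tau_i/C}\le C$. The constant $C$ depends only on $\psi$, $\oh$ and, under (A), on $p$.
\end{enumerate}
\end{thm}

The first bound does not involve the weights at all. For a single neuron, \cite{Raad} obtains a $p$'th moment of the coupling time when $t^{p+1}\ln_+(t)\,\oh(t)$ is integrable, and allows signed weights and age dependence.

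For finite networks we obtain a dichotomy for renewal times.

\begin{thm}\label{thm:renewal}
Let $I$ have $N$ elements.
\begin{enumerate}
\item Grant Assumption \ref{as:2}, and let all $h_{ij}$ be supported in $(0,1]$. Let $T$ be the least integer $T\ge3$ with $NM\kappa^{T-2}\le1/2$, so that $T=O(\log N)$. There is a stopping time $\rho$, depending only on $\pi$, with $P(\rho>nT)\le2^{-n}$ for $n\in\mathbb N$ and the following property. For every solution $Z$ driven by $\pi$ whose signal vanishes after time $1$, the process $Z_{\rho+}$ is independent of $(\rho,Z_{|(0,\rho-T]})$, and its law does not depend on the signal.
\item Let $\psi$ be as in Theorem \ref{thm:lattice}. There are $J,c>0$ such that the following holds for $h_{ij}=JN^{-1}\one_{(0,1]}$. Let $Z,Z'$ be the solutions with signals $0$ and $b\one_{(0,1]}$. If $\rho,\rho'\ge0$ are any finite random times such that $Z_{\rho+}$ and $Z'_{\rho'+}$ have the same law, then
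\[
P(\rho>e^{cN})+P(\rho'>e^{cN})\ge1-o(1),\qquad N\to\infty.
\]
\end{enumerate}
\end{thm}

The time in part 1 is a renewal time in the wide sense. In contrast to \cite{Raad}, the future may depend on the last $T$ units of time before $\rho$. Part 2 applies to either notion.

\section{Applications}
\subsection{Asymptotics}
For one neuron, functional CLTs were proved in \cite{Zhu} by contraction and in \cite{Raad} by renewal. Finite networks under contraction are treated in \cite{FCLT}. The next result allows infinitely many neurons and large weights.

\begin{thm}\label{thm:clt}
Grant Assumptions \ref{as:2} and \ref{as:3}(A) with $p=0$. For $i\in I$ put $m_i=\E Z^{*i}(0,1]$. Then
\[
\big(n^{-1/2}(Z^{*i}(0,nt]-m_int)\big)_{t\ge0}\Rightarrow(\sigma_iB_t)_{t\ge0}
\]
in the Skorokhod space, where $B$ is a standard Brownian motion. Moreover $\psi(0)\le\sigma_i^2\le C$, where $C$ depends only on $\psi$ and $\oh$.
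\end{thm}

\subsection{Age Dependent Networks}
A refractory period destroys monotonicity. On the lattice, our bounds are strong enough to tolerate a short one. Let $I=\Z^d$, let $h_{ij}=0$ for $|i-j|_\infty>\ell$, and let all $h_{ij}$ be supported in $[a,1]$, where $a>0$ is a synaptic delay. Let $A^i_t$ be the time since the last spike of $i$ before $t$, and consider the intensity
\begin{equation}\label{eq:age}
\lambda^i_t=\psi(X^i_t)\,\varphi(A^i_t),
\end{equation}
where $\varphi:[0,\infty]\to[0,1]$ is measurable and equal to $1$ on $[\delta,\infty]$. Given $\pi$ and a locally finite past, there is a unique solution, obtained neuron by neuron on successive intervals of length $a$.

\begin{thm}\label{thm:age}
Grant Assumption \ref{as:2}. There are $\delta_0,T>0$, depending on $\psi,d,\ell,a$ but not on the weights, such that the following holds for $\delta\le\delta_0$. The network \eqref{eq:age} has a unique stationary version. Any two solutions on $(0,\infty)$ driven by $\pi$, with arbitrary $\F_0$-measurable pasts, satisfy
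\[
P(Z^i\ne Z'^i\text{ on }(t-1,t])\le2^{-\lfloor t/T\rfloor}.
\]
\end{thm}

\section{Discussion and Outlook}
\subsubsection*{The borderline case}
Suppose that $\psi(x)/x$ is nonincreasing but constant on an interval. By Theorem \ref{thm:iff} some network has two stationary versions, but Theorem \ref{thm:lattice} does not apply. We expect that translation invariant networks of finite range are stable for bounded $\psi$ of this kind. We have not proved it.

\subsubsection*{Networks without spontaneous activity}
We have assumed $\psi(0)>0$. If $\psi(0)=0$, the silent state is stationary, and one may ask whether Assumption \ref{as:1} allows at most one translation invariant active state on $\Z^d$. Proposition \ref{prop:key} does not decide this, since then $g_x(1)=1$.

\subsubsection*{Long refractory periods}
Theorem \ref{thm:age} is perturbative in the refractory period. It would be interesting to find the exact analogue of Theorem \ref{thm:iff} for a fixed function $\varphi$.

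\subsubsection*{Simulation}
The event that produces $\rho$ in Theorem \ref{thm:renewal} is checked by running two copies of the network for a time $T$. Coupling from the past \cite{PW} then gives an exact sample of the stationary version on a unit interval from an expected $O(N\log N)$ candidates, whatever the weights.

\section{Proofs}\label{sec:proofs}
\subsection{Proofs of Section \ref{sec:stab} Results}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textbf{1.} Fix the outcome of $\F_\infty$, so that $Z$, $R$ and $\lambda$ are fixed and the marks $U$ of Lemma \ref{lem:embed} are i.i.d.\ uniform. Since $\lambda^{(n)}\le\lambda$, the points of $\pi$ above $\lambda$ play no role in \eqref{eq:picard}. A spike of $Z^j$ at time $s$ belongs to $Z^{(n)}$ if and only if
\[
U^j_s<\lambda^{(n),j}_s/\lambda^j_s .
\]
The right side depends only on the marks of spikes strictly before $s$. Let $p_n$ be the average of $1-\lambda^{(n)}/\lambda$ over the marks. Then the spike is missing from $Z^{(n)}$ with probability $p^j_{n,s}$.

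We show by induction that $p_n\le\eps+d_n$ wherever $X<\infty$. This is clear for $n=0$. If $X=0$, then $\lambda^{(n+1)}=\lambda$ and $p_{n+1}=0$. Otherwise, the missing fraction of the input is
\[
\Delta=\frac{h*(Z-Z^{(n)})+R}{X}\in[0,1],
\]
and $1-\lambda^{(n+1)}/\lambda=g_X(\Delta)$. By the induction hypothesis and $h*Z\le X$,
\[
\E[\Delta\mid\F_\infty]=\frac{h*p_nZ+R}{X}\le\eps+\frac{h*d_nZ+R}{X}.
\]
The bound \eqref{eq:minor} is affine in $u$, so averaging it gives $p_{n+1}\le\eps+d_{n+1}$.

\textbf{2.} The quantity $(h*d_nZ+R)/X$ is an average of values of $d_n$ and of the value $1$, with weights that sum to one. Jensen's inequality gives
\[
\lambda\,d_{n+1}^{\,r}\le\frac{k(X)^r\psi(X)}{X}\,\big(h*d_n^{\,r}Z+R\big)\le\Lambda\,\big(h*d_n^{\,r}Z+R\big).
\]
Since $d_n$ is predictable, $\E[h*d_n^{\,r}Z]=h*\E[\lambda d_n^{\,r}]$, and \eqref{eq:linear} follows.
\end{proof}

\begin{lem}\label{lem:k}
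Grant Assumption \ref{as:1}. For every $\eps\in(0,1)$ and $\Lambda>L_\infty$ there are $r\ge1$ and a measurable $k:(0,\infty)\to[0,1]$ such that \eqref{eq:minor} holds and $k(x)^r\psi(x)\le\Lambda x$ for all $x>0$.
\end{lem}

\begin{proof}
Choose $x_0>0$ with $\psi(0)\ge(1-\eps)\psi(x_0)$. For $x\le x_0$ we have $g_x\le\eps$, and we put $k(x)=0$. Choose $x_1>x_0$ with $\psi(x_1)\le\Lambda x_1$. For $x\ge x_1$ we put $k(x)=1$, which is admissible since $g_x(u)\le u$.

By compactness, $g_x(u)/u\le k_1<1$ on $[x_0,x_1]\times[\eps,1]$ for some $k_1$. Put $k=k_1$ on $(x_0,x_1)$. There, \eqref{eq:minor} follows from $g_x(u)\le k_1u$ if $u\ge\eps$, and from $g_x(u)\le u$ if $u\le\eps$. Finally choose $r$ with $k_1^r\psi(x_1)\le\Lambda x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Existence.} Assume \eqref{eq:spectral}, and fix $\Lambda>L_\infty$ with $\Lambda\varrho(H)<1$. For some $c$ we have $\psi(x)\le c+\Lambda x$, so $\E\lambda^{(n+1)}\le c+\Lambda\,h*\E\lambda^{(n)}$. Hence $\E\ul\le c\sum_{n\ge0}\Lambda^n\lVert H^n\rVert<\infty$, and $\uZ$ is a solution.

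\emph{Necessity of \eqref{eq:spectral}.} If some solution on $\R$ exists, it dominates $\uZ$, which is therefore a stationary version. Let $m=(m_i)$ be the mean rates of $\uZ$, so that $\psi(0)\le m_i\le\om$. Its inputs satisfy $\E X^i_t=(Hm)_i\le\lVert H\rVert\om$. Thus $X^i_t\le K:=2\lVert H\rVert\om$ with probability at least $1/2$. The function $\psi(x)-L_\infty x$ is continuous and strictly positive. Let $2c_0>0$ be its minimum on $[0,K]$. Then $m_i\ge L_\infty(Hm)_i+c_0$, and so
\[
L_\infty Hm\le(1-c_0/\om)\,m .
\]
Since $m$ is bounded above and below, iterating gives $L_\infty\varrho(H)\le1-c_0/\om$.

\emph{Uniqueness and attraction.} Fix $\Lambda$ as above and $\eps\in(0,1)$, and take $k,r$ from Lemma \ref{lem:k}. Let $Z$ be a solution on $\T$. Since $k\le1$, we have $d_n\le1$ and $u_n\le\om$. Proposition \ref{prop:key} and H\"older's inequality give
\begin{equation}\label{eq:means}
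\E\lambda-\E\ul\le\eps\om+\om^{\,1-1/r}u_n^{1/r}.
\end{equation}
The left side is a difference of means, and the law of $\ul$ is the same for every PRM. So \eqref{eq:means} holds for any PRM that drives $Z$, not only for that of Lemma \ref{lem:embed}.

If $\T=\R$, then \eqref{eq:linear} gives $u_n\le\om\Lambda^n\lVert H^n\rVert\to0$. As $\eps$ is arbitrary, $\E\lambda=\E\ul$. Together with $\lambda\ge\ul$ this gives $Z=\uZ$, proving part 1.

If $\T=(0,\infty)$ and $\E R^i_t\to0$ for all $i$, put $\overline u_n(i)=\limsup_{t\to\infty}u^i_{n,t}$. By \eqref{eq:linear} and the reverse Fatou lemma, $\overline u_{n+1}\le\Lambda H\overline u_n$. Hence $\overline u_n\le\om\Lambda^n\lVert H^n\rVert$, and \eqref{eq:means} gives $\E(\lambda^i_t-\ul^i_t)\to0$. This applies in particular to the restriction of $Z^*$ to $(0,\infty)$, whose signal has mean at most a constant times $\sum_j\int_t^\infty h_{ij}$. Part 2 follows by the triangle inequality.
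\end{proof}

The counterexamples are built from \emph{populations}, by which we mean finite sets of neurons that share the same input. For a population $P$ put
\[
Y^P_t=|P|^{-1}\sum_{j\in P}Z^j[t-1,t).
\]
A neuron $i$ receives the input $wY^P_t$ if $h_{ij}=w|P|^{-1}\one_{(0,1]}$ for $j\in P$. It receives $wY^P_{t-1}$ if $\one_{(0,1]}$ is replaced by $\one_{(1,2]}$.

\begin{proof}[Proof of Theorem \ref{thm:iff} and Remark \ref{rem:signed}]
That 1 implies 2 is contained in Theorem \ref{thm:stab}. Assume that 1 fails. Then $\psi(x_1)/x_1\le\psi(x_2)/x_2$ for some $0<x_1<x_2$, and in particular $\psi(x_1)<\psi(x_2)$. Define $w>0$ and $\beta$ by
\[
w\psi(x_1)+\beta=x_1,\qquad w\psi(x_2)+\beta=x_2 .
\]
The inequality between the ratios says precisely that $\beta\ge0$. For Remark \ref{rem:signed}, take any $x_1,x_2$ with $\psi(x_1)<\psi(x_2)$ and allow $\beta<0$.

The network consists of disjoint populations $P_n,Q_n$, $n\ge0$, both of size $K_n$, with $K_0=1$. The neurons of $Q_n$ have no input, and those of $P_n$ receive
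\[
wY^{P_{n+1}}_t+\beta\,Y^{Q_{n+1}}_t/\psi(0).
\]
Fix $x\in\{x_1,x_2\}$. In the \emph{$n$'th truncation}, $P_n$ has constant intensity $\psi(x)$, and $P_{n-1},\dots,P_0$ are constructed in turn from the equations. Let $\lambda^{n,k}$ be the intensity of $P_k$ in this truncation. It is predictable and stationary. All truncations are driven by the same PRMs.

Keep $K_0,\dots,K_n$ fixed and let $K_{n+1}\to\infty$. In the $(n+1)$'th truncation, the input of $P_n$ converges in $L^1$ to $w\psi(x)+\beta=x$. Since $\psi$ is continuous with at most linear growth, $L^1$-convergence of an input implies $L^1$-convergence of the intensity. Moreover, the inputs of $P_{k-1}$ in the two truncations differ in $L^1$ by at most $w\,\E|\lambda^{n+1,k}_0-\lambda^{n,k}_0|$. By downward induction on $k$, this last quantity tends to $0$ for every $k\le n$.

Let $\eta=(\psi(x_2)-\psi(x_1))/3$. We can now choose $K_1,K_2,\dots$ successively such that
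\[
\E|\lambda^{n+1,k}_0-\lambda^{n,k}_0|\le\eta\,2^{-n-1}\qquad\text{for all }k\le n\text{ and both values of }x .
\]
Then $\lambda^{n,k}$ converges in $L^1$ and almost everywhere to a stationary predictable process $\lambda^k$, with $|\E\lambda^k_0-\psi(x)|\le\eta$. The inputs converge in $L^1$ as well, so the limits define a stationary version. The two values of $x$ give different mean rates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We build a majority gate at each site and apply Toom's theorem.

\textbf{Step 1: an amplifier.} The function $\psi(x)/x$ is continuous and of bounded variation on $[a,b]$. By Banach's indicatrix theorem, it takes some value $1/J\in(\psi(a)/a,\psi(b)/b)$ only finitely often there. At one of these points, $x_*$, it crosses $1/J$ upwards. Thus $\Phi=J\psi$ satisfies $\Phi(x)<x$ just below $x_*$ and $\Phi(x)>x$ just above $x_*$. Since $\Phi(0)>0$ and $\Phi$ is bounded, there are nearest fixed points $0<x_-<x_*<x_+$. The iterates of $\Phi$ converge to $x_-$ locally uniformly on $(x_-,x_*)$, and to $x_+$ locally uniformly on $(x_*,x_+)$. Put
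\[
y_\pm=\psi(x_\pm)=x_\pm/J,\qquad y_*=\frac{y_-+y_+}2,\qquad\eta=\min\Big\{1,\frac{y_+-y_-}{18}\Big\}.
\]
Choose $w>0$ so small that, with $\beta=x_*-wy_*$, we have $wy+\beta\in(x_-,x_+)$ for all $y\in[0,M+1]$. In particular $\beta>0$. For $n$ large, the nondecreasing function $G(y)=\psi(\Phi^{n-1}(wy+\beta))$ satisfies
\begin{equation}\label{eq:G}
|G-y_-|\le\eta\ \text{ on }[0,y_*-\eta],\qquad|G-y_+|\le\eta\ \text{ on }[y_*+\eta,M+1].
\end{equation}

\textbf{Step 2: the network.} At each $v\in\Z^2$ place populations $P_0(v),\dots,P_n(v)$ of size $K$, with activities $Y^{v,0},\dots,Y^{v,n}$. Let $\mathcal N(v)=\{v,v+e_1,v+e_2\}$. The population $P_0(v)$ has no input. The population $P_1(v)$ receives
\[
wS^v_t+\beta\,Y^{v,0}_t/\psi(0),\qquad S^v_t=\frac13\sum_{v'\in\mathcal N(v)}Y^{v',n}_{t-1},
\]
and $P_{k+1}(v)$ receives $JY^{v,k}_t$ for $1\le k<n$.

Call the block $(v,s)\in\Z^2\times\Z$ \emph{typical} if all populations at $v$ are $\zeta$-typical at time $s$, in the sense of Section \ref{sec:pop}. Consider the extremal solutions started at time $0$, viewed as processes on $\R$. At all times $\oZ$ has intensity at least $\psi(h*\oZ)$, and $\uZ$ has intensity at most $\psi(h*\uZ)$. We apply \eqref{eq:typ} to the populations at $v$ in turn, losing one unit of time at each of $P_1(v),\dots,P_n(v)$. By uniform continuity we can fix $\zeta\le\eta$ so small that the following holds for $y\in[0,M+1]$, whenever the blocks $(v,s')$ with $s-n\le s'\le s$ are typical:
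\begin{equation}\label{eq:gate}
\begin{aligned}
&\text{in }\oZ:&&S^v\ge y\text{ on }(s-n,s+1]\ \Longrightarrow\ Y^{v,n}\ge G(y)-\eta\text{ on }(s,s+1],\\
&\text{in }\uZ:&&S^v\le y\text{ on }(s-n,s+1]\ \Longrightarrow\ Y^{v,n}\le G(y)+\eta\text{ on }(s,s+1].
\end{aligned}
\end{equation}

\textbf{Step 3: comparison with the majority rule.} Call $(v,s)$ a \emph{fault} if some block $(v',s')$ with $|v'-v|_\infty\le2$ and $s-2n-2\le s'\le s$ is not typical. Consider $\oZ$. Put $\omega(v,s)=1$ if $s\ge0$ and $Y^{v,n}_t<y_+-2\eta$ for some $t\in(s,s+1]$, and put $\omega(v,s)=0$ otherwise.

Let $s\ge0$ and suppose that $(v,s)$ is not a fault. Consider $v'\in\mathcal N(v)$ and $s-n-1\le s'\le s-1$. By \eqref{eq:gate} with $y=0$ and \eqref{eq:G}, we have $Y^{v',n}\ge y_--2\eta$ on $(s',s'+1]$. If $\omega(v',s')=0$, we even have $Y^{v',n}\ge y_+-2\eta$ there. For $s'<0$ this is because the intensity equals $M$ before time $0$. If for every such $s'$ at most one $v'\in\mathcal N(v)$ has $\omega(v',s')=1$, it follows that
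\[
S^v\ge\frac{2y_++y_-}3-2\eta\ge y_*+\eta\quad\text{on }(s-n,s+1],
\]
and then $\omega(v,s)=0$ by \eqref{eq:gate} and \eqref{eq:G}. Hence, away from faults,
\begin{equation}\label{eq:rule}
\omega(v,s)\le\max_{1\le l\le n+1}\operatorname{majority}\big(\omega(v',s-l):v'\in\mathcal N(v)\big).
\end{equation}
For $\uZ$ we put $\omega(v,s)=1$ if $s\ge0$ and $Y^{v,n}_t>y_-+2\eta$ for some $t\in(s,s+1]$. The same argument gives \eqref{eq:rule}. Here the a priori bound $Y^{v',n}\le y_++2\eta$ comes from \eqref{eq:gate} with $y=M+1$, since all activities in a typical block are at most $M+1$.

\textbf{Step 4: conclusion.} Suppose that two sites of $\mathcal N(v)$ lie in the triangle $\{v_1\ge c_1,\ v_2\ge c_2,\ v_1+v_2\le c_3\}$. Then $v$ lies in the same triangle with $c_3$ replaced by $c_3-1$. So the rule on the right of \eqref{eq:rule} erases every finite set of ones.

The faults have a range of dependence that does not depend on $K$, and by \eqref{eq:chernoff} their probability tends to $0$ as $K\to\infty$. Any finite set of blocks contains a fixed proportion of blocks whose faults are independent. Therefore Theorem \ref{thm:toom} applies. For any $q>0$ and $K$ large, it gives $P(\omega(v,s)=1)\le q$ for all $(v,s)$ and both processes. As $\E(Y^{v,n}_t)^2\le M^2+M$, we get for all $t>0$
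\[
\E Y^{v,n}_t\ge(1-q)(y_+-2\eta)\ \text{ in }\oZ,\qquad\E Y^{v,n}_t\le y_-+2\eta+\sqrt{q(M^2+M)}\ \text{ in }\uZ .
\]
For small $q$ the first bound exceeds the second. When the starting time is moved to $-\infty$, the process $\oZ$ decreases and $\uZ$ increases. The limits are solutions on $\R$ which commute with the space and time shifts of $\pi$, and they have different mean rates.
\end{proof}

\subsection{Proofs of Section \ref{sec:renewal} Results}
Grant Assumption \ref{as:2} and put $C_0=L/\psi(0)$. By \eqref{eq:kappa} and the Lipschitz property, \eqref{eq:minor} holds with
\[
\eps=0,\qquad k(x)=\min\{\kappa,C_0x\}.
\]
Let $Z$ be $\oZ$ or $Z^*$. In both cases $Z$ has intensity at most $M$ on $\R$, and it is a solution on $(0,\infty)$ whose signal is generated by its own past. The processes $d_n$ of \eqref{eq:d} decrease to a predictable limit $d$, which we extend by $d=1$ on $(-\infty,0]$. Letting $n\to\infty$ in Proposition \ref{prop:key} gives, for $t>0$,
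\begin{equation}\label{eq:fixed}
\E[\lambda^i_t-\ul^i_t\mid\F_\infty]\le Md^i_t,\qquad d^i_t=\frac{k(X^i_t)}{X^i_t}\sum_j\int_{-\infty}^{t-}h_{ij}(t-s)\,d^j_s\,dZ^j_s .
\end{equation}
Here $\ul$ is built from the PRM of Lemma \ref{lem:embed}. As in \eqref{eq:means}, the resulting bound $\E\lambda-\E\ul\le M\,\E d$ holds for every driving PRM.

\begin{lem}\label{lem:tail}
Grant Assumptions \ref{as:2} and \ref{as:3}. There is an integer-valued random variable $S\ge0$, whose law depends only on $\psi$ and $\oh$, such that $\lVert d^i_t\rVert_2\le P(S>n)$ for all $i$, $n\in\mathbb N_0$ and $t>n$. It has $(p+1)$'th moment under (A), and an exponential moment under (B).
\end{lem}

\begin{proof}
Put $\theta=(1+\kappa)/2$, and choose $r\ge2$ with $C_0\kappa^{r-1}M\lVert\oh\rVert_1\le\theta^r$. For $n\in\Z$ let $V(n)=\sup_i\sup_{t>n}\lVert d^i_t\rVert_r$. This is nonincreasing and equals $1$ for $n<0$. Let $n\ge0$ and $t\in(n,n+1]$. For an integer $l_0\ge2$ chosen below, split the integral in \eqref{eq:fixed} according to whether $t-s\le l_0$ or not, and write $d^i_t=D_1+D_2$ accordingly.

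By Jensen's inequality and $k(x)^r/x\le C_0\kappa^{r-1}$,
\[
\E D_1^r\le C_0\kappa^{r-1}\,\E\sum_j\int_{[t-l_0,t)}h_{ij}(t-s)(d^j_s)^r\,dZ^j_s\le\theta^r\,V(n-l_0)^r .
\]
For $D_2$ we use $k(x)/x\le C_0$ and the monotonicity of $\oh$ to get
\[
D_2\le C_0\sum_jw_{ij}\sum_{l\ge l_0}\oh(l-1)\int_{(n-l,n-l+1]}d^j_s\,dZ^j_s .
\]
Let $A_u=\int_{(m,u]}d^j_s\,dZ^j_s$ for an integer $m$. From $(A+d)^r\le2^r(A^r+d^r)$ and predictability,
\[
\E A_u^r\le2^rM\int_m^u\big(\E A_s^r+V(m)^r\big)\,ds .
\]
The left side is finite, since $A$ is dominated by a Poisson process. Gronwall's lemma gives $\lVert A_{m+1}\rVert_r\le C_1V(m)$, with $C_1$ depending only on $r$ and $M$.

Put $a_l=C_0C_1\oh(l-1)$. By Minkowski's inequality and the monotonicity of $V$,
\begin{equation}\label{eq:V}
V(n)\le\theta V(n-l_0)+\sum_{l\ge l_0}a_lV(n-l),\qquad n\ge0 .
\end{equation}
Choose $l_0$ such that $q=\theta+\sum_{l\ge l_0}a_l<1$. Let $S$ be the sum of $\nu$ independent variables with law $q^{-1}(\theta\delta_{l_0}+\sum_{l\ge l_0}a_l\delta_l)$, where $\nu$ is independent of them and $P(\nu=m)=(1-q)q^m$ for $m\ge0$. The function $n\mapsto P(S>n)$ equals $1$ for $n<0$ and satisfies \eqref{eq:V} with equality. By induction it dominates $V$. A geometric sum inherits a $(p+1)$'th moment, or some exponential moment, from its terms.
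\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Take $Z=\oZ$. In part 1, the integral in \eqref{eq:fixed} extends over $[t-1,t)$. So $d^i_t$ is at most $\kappa$ times an average of values of $d$ in that interval. By induction $d^i_t\le\kappa^{\lceil t\rceil}$, which gives the first bound. The second follows from $P(\tau_i>t)\le\int_t^\infty\E(\ol^i_s-\ul^i_s)\,ds$.

In part 2, Lemma \ref{lem:tail} gives for every nondecreasing $f\ge0$
\[
\E\int_{(0,\infty)}f(t)\,d(\oZ^i-\uZ^i)_t\le M\sum_{n\ge0}f(n+1)P(S>n)\le M\,\E[Sf(S)].
\]
With $f=1$, this shows that the two processes differ in finitely many spikes. The integral then dominates $f(\tau_i)\one\{\tau_i>0\}$. Take $f(t)=t^p$ under (A), and $f(t)=e^{ct}$ with small $c$ under (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
\textbf{1.} For $n\ge0$, let $E_n$ be the event that the two extremal solutions started at time $nT+1$ agree on $((n+1)T-1,(n+1)T]$. It depends only on $\pi$ on $(nT,(n+1)T]$. By Theorem \ref{thm:coupling}, $P(E_n^c)\le NM\kappa^{T-2}\le1/2$. Let $\eta=\min\{n:E_n\text{ occurs}\}$ and $\rho=(\eta+1)T$.

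After time $nT+1$, the solution $Z$ lies between the two extremal solutions. On $E_n$ it agrees with the minimal one on an interval of length one. It then agrees with it forever, because the network is finite and the memory has length one. Thus $Z_{\rho+}$ is a fixed function of $\pi_{\eta T+}$. For $A\in\F_{nT}$ and measurable $B$,
\[
P(A,\ \eta=n,\ \pi_{nT+}\in B)=P(A,\ \eta=n)\,P(\pi_{0+}\in B\mid E_0).
\]
Since $\eta T=\rho-T$, the claim follows.

\textbf{2.} Choose $J$ and $\zeta>0$ with $J(\psi(a)+\zeta)\le a$ and $J(\psi(b)-\zeta)\ge b$. Then $\psi(a)+\zeta<\psi(b)-\zeta$. By \eqref{eq:chernoff} there is $c>0$ such that, with probability $1-o(1)$, the population $I$ is $\zeta$-typical at all integer times in $[0,e^{cN}+2]$. On this event, induction over the candidates and \eqref{eq:typ} show that $X\le a$ and $X'\ge b$ up to time $e^{cN}+1$. Hence, for all $t\in[0,e^{cN}]$,
\[
\sum_iZ^i(t,t+1]\le N(\psi(a)+\zeta)<N(\psi(b)-\zeta)\le\sum_iZ'^i(t,t+1].
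\]
Let $B$ be the set of configurations with at most $N(\psi(a)+\zeta)$ spikes in $(0,1]$. Then
\[
1-P(\rho>e^{cN})-o(1)\le P(Z_{\rho+}\in B)=P(Z'_{\rho'+}\in B)\le P(\rho'>e^{cN})+o(1).\qedhere
\]
\end{proof}

\subsection{Proofs of Section 4 Results}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The variables $\xi_n=Z^{*i}(n-1,n]-m_i$ are stationary and ergodic, being a factor of $\pi$. Apply \eqref{eq:fixed} to $Z^*$. The minimal solution started at $0$ is independent of $\F_0$, so for $n\ge0$
\[
0\le\E\big[Z^{*i}(n,n+1]\mid\F_0\big]-\E\uZ^i(n,n+1]\le M\int_n^{n+1}\E[d^i_t\mid\F_0]\,dt .
\]
Centering does not increase the $L^2$-norm. Lemma \ref{lem:tail} therefore gives
\[
\sum_{n\ge1}\lVert\E[\xi_n\mid\F_0]\rVert_2\le M\,\E S<\infty .
\]
By \cite[Theorem 19.1]{Bil}, a centered, square integrable, stationary and ergodic sequence with this property has a finite asymptotic variance $\sigma_i^2=\E\xi_0^2+2\sum_{n\ge1}\E\xi_0\xi_n$, and satisfies the functional CLT if $\sigma_i>0$. The upper bound on $\sigma_i^2$ follows by the Cauchy--Schwarz inequality. Non-integer times cause no difficulty, since $Z^{*i}$ is dominated by a Poisson process.

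For the lower bound, let $W=\pi^i((0,n]\times[0,\psi(0)))$. By \eqref{eq:picard}, $Z^*$ is increasing in $\pi$, and adding a point to this rectangle adds at least one spike to $Z^{*i}(0,n]$. The Mecke formula gives $\operatorname{Cov}(Z^{*i}(0,n],W)\ge n\psi(0)=\operatorname{Var}W$. Hence $\operatorname{Var}Z^{*i}(0,n]\ge n\psi(0)$, and $\sigma_i^2\ge\psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:age}]
Let $\delta\le1$, $T\ge3$ and $t\ge0$, and put $q(t)=\sup_iP(Z^i\ne Z'^i\text{ on }(t-1,t])$. Fix $i$, and let $B$ be the box of radius $\ell\lceil T/a\rceil$ around $i$. Because of the delay, the spikes of $i$ in $(t,t+T]$ are determined by the spikes of $B$ in $(t-1,t]$ and the points of $\pi$ on $B\times(t,t+T]$. Let $E$ be the intersection of the following two events.
\begin{itemize}
\item The extremal solutions of the network \emph{without} age dependence, started at $t+1$, agree at $i$ on $(t+T-1,t+T]$.
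\item No neuron of $B$ has two candidates in $(t,t+T]$ at distance less than $\delta$.
\end{itemize}
The event $E$ is independent of $\F_t$. By Theorem \ref{thm:coupling}, $P(E^c)\le M\kappa^{T-2}+|B|M^2T\delta$.

On $E$, the factor $\varphi$ equals $1$ at every candidate of $B$ in $(t+1,t+T]$. So up to time $t+T$, the process $Z^i$ coincides with the solution without age dependence that starts at $t+1$ from the spikes of $Z$. That solution lies between the extremal ones. The same holds for $Z'$, so $Z^i=Z'^i$ on $(t+T-1,t+T]$. A disagreement on this interval thus requires both $E^c$ and a disagreement in $B$ during $(t-1,t]$. Consequently
\[
q(t+T)\le|B|\big(M\kappa^{T-2}+|B|M^2T\delta\big)\,q(t).
\]
Since $|B|$ grows polynomially in $T$, we can choose first $T$ and then $\delta_0$ so that the factor is at most $1/2$. This proves the bound.

By the Borel--Cantelli lemma, the solutions started from an empty past at time $-n$ are eventually constant in $n$ on every bounded space-time window. Their limit is a solution on $\R$. The bound also shows that every solution on $\R$ driven by $\pi$ equals this limit. The limit therefore commutes with time shifts, and by Lemma \ref{lem:embed} it is the only stationary version.
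\end{proof}

\section{Appendix}
\subsection{Poisson Embedding}
The following is the multivariate form of \cite[Lemma 4]{BM}.

\begin{lem}\label{lem:embed}
Let $(Z^i)_{i\in I}$ be simple point processes without common jumps, with predictable $\F_t$-intensities $\lambda^i$. Attach to the spikes marks $U^i_t$ which, given $\F_\infty$, are i.i.d.\ uniform on $[0,1)$. Let $\overline\pi$ be a PRM independent of all this. Let $\pi^i$ consist of the points $(t,U^i_t\lambda^i_t)$, for the spikes $t$ of $Z^i$, and of the points $(t,z)$ of $\overline\pi^i$ with $z\ge\lambda^i_t$. Then $\pi$ is a PRM for the filtration obtained by adding to $\F_t$ the marks and the points of $\overline\pi$ up to time $t$, and it drives $Z$.
\end{lem}

\begin{proof}
In the enlarged filtration, the two parts of $\pi^i$ have compensators $\one\{z<\lambda^i_t\}\,dt\,dz$ and $\one\{z\ge\lambda^i_t\}\,dt\,dz$. So $\pi$ has no simultaneous points and has the deterministic compensator $dt\,dz$. Such a random measure is Poisson relative to the filtration \cite[Theorem II.4.8]{JS}.
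\end{proof}

\subsection{Large Populations}\label{sec:pop}
Let $M<\infty$ and $\zeta>0$. A population $P$ is \emph{$\zeta$-typical at time $s$} if
\[
\Big||P|^{-1}\sum_{j\in P}\pi^j(\Delta\times[0,y))-y\Big|\le\zeta
\]
for all $y\in[0,M]$ and all intervals $\Delta\subset[s-1,s+2]$ of length one. In that case, if the intensity of $P$ lies in $[y_1,y_2]\subset[0,M]$ on such an interval $\Delta$, then
\begin{equation}\label{eq:typ}
y_1-\zeta\le|P|^{-1}\sum_{j\in P}Z^j(\Delta)\le y_2+\zeta .
\end{equation}
The counts are monotone in $\Delta$ and $y$, so typicality can be ensured by controlling finitely many rectangles with corners on a fine grid. The Chernoff bound for Poisson variables then gives $C,c'>0$, depending on $\zeta$ and $M$, with
\begin{equation}\label{eq:chernoff}
\Pr(P\text{ is not $\zeta$-typical at time }s)\le Ce^{-c'|P|}.
\end{equation}

\subsection{Toom's Theorem}
We use the stability theorem of \cite{Toom} in the following form. The version with an inequality follows from the one with equality by monotonicity.

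\begin{thm}[Toom]\label{thm:toom}
Let $\phi$ be a nondecreasing $\{0,1\}$-valued function of finitely many coordinates of a configuration in $\{0,1\}^{\Z^2\times\{-1,-2,\dots\}}$. Assume that the recursion $\omega(z)=\phi(\omega(z+\cdot))$ at nonnegative times produces finitely many ones whenever there are finitely many ones at negative times. Then for every $q>0$ there is $\eps>0$ with the following property. Let $\mathcal D\subset\Z^2\times\Z$ be a random set with $P(A\subset\mathcal D)\le\eps^{|A|}$ for all finite $A$. If $\omega$ vanishes at negative times and $\omega(z)\le\phi(\omega(z+\cdot))$ for all $z\notin\mathcal D$, then $P(\omega(z)=1)\le q$ for all $z$.
\end{thm}

\end{document}
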